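\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\textnormal{id}}

\title{A short proof of the relative Stone-Weierstrass theorem for mappings between varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Banecki's theorem, which characterises uniformly retract rational real varieties by approximation and interpolation of continuous mappings by regular ones. One Noetherian induction turns the local retractions onto the target into a single regular family. This family reduces the theorem to the classical Weierstrass theorem, with no appeal to the approximation theory of malleable varieties.
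\end{abstract}

\section{Introduction}
By a \emph{variety} we mean a real affine variety in the sense of \cite{RAG}. Each variety is regarded as an algebraic subset of a Euclidean space. Given varieties $X\subset\R^n$, $Y\subset\R^m$ and any set $S\subset X$, we call a mapping $S\rightarrow Y$ \emph{regular} if it has the form $P/Q$, where $P:\R^n\rightarrow\R^m$ is a polynomial mapping and $Q$ is a polynomial with no zero in $S$. Equivalently, the mapping extends regularly to a Zariski locally closed set, as required in \cite{B}. Indeed, $P/Q$ extends to $\{x\in X:Q(x)\neq0,\ P(x)/Q(x)\in Y\}$, and the converse is \cite[Proposition 3.2.3]{RAG}.

The Weierstrass theorem usually fails when the target is a variety other than $\R^m$. Bochnak and Kucharz \cite{BoK} showed that for \emph{malleable} targets the only obstruction to approximation is the homotopy class. Banecki \cite{B} then determined the targets for which one can also prescribe the approximating mapping on a subvariety.

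\begin{defi}
A variety $Y$ is \emph{uniformly retract rational} if it is covered by Zariski open sets $V$, each admitting regular mappings $i:V\rightarrow W$ and $r:W\rightarrow V$ with $r\circ i=\id_V$, where $W$ is Zariski open in a Euclidean space.
\end{defi}

Our purpose is to give a simpler proof of his theorem:

\begin{thm}[{\cite[Theorem 1.3]{B}}]\label{main}
A variety $Y$ is uniformly retract rational if and only if it has the following approximation property.

Suppose that $X$ is a variety, $Z\subset X$ is Zariski closed, $C\subset X$ is closed and semialgebraic, and $Z\cap C$ is compact. Suppose that $f:C\rightarrow Y$ is continuous and that
\begin{enumerate}
    \item $f$ is homotopic to a regular mapping $g:C\rightarrow Y$,
    \item $f\vert_{Z\cap C}$ is regular.
\end{enumerate}
Then every neighbourhood of $f$ in the compact-open topology contains a regular mapping $\widetilde f:C\rightarrow Y$ with $\widetilde f=f$ on $Z\cap C$.
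\end{thm}

A change in one step of the proof gives the smooth version as well:

\begin{thm}[{\cite[Theorem 1.5]{B}}]\label{smooth}
Let $Y$ be uniformly retract rational and let $X,Z,C,f$ be as above, with $X$ and $Z$ non-singular. If $f$ is smooth on a set $D\subset C$ which is open in $X$, then one can require in addition that $\widetilde f\vert_D$ lie in any given neighbourhood of $f\vert_D$ in the weak $\CC^\infty$ topology.
\end{thm}

The only earlier proof of Theorem \ref{main} known to us is the original one, on which the later papers \cite{B3,BiK,K} rely. It first shows that $Y$ is non-singular. It then glues so-called strong dominating sprays, two at a time, by a construction in four steps, and deduces that $Y$ is malleable. The approximation itself is imported from the theory of malleable varieties \cite[Theorem 1.14]{BaK}, and is afterwards corrected along $Z$.

We replace the gluing construction by a short argument with ideals in one ring (Theorem \ref{gluing}). Its outcome is a single regular mapping $\rho$, and the formula $\widetilde f=\rho(h,h+v)$, with $h$ regular and $v$ a small vector valued regular mapping, gives both the approximation and the interpolation. We do not need to know that $Y$ is non-singular or malleable, and the only approximation theorem we quote is that of Weierstrass.

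Several ideas are borrowed. The mapping $\rho$ is a normalised form of Banecki's strong dominating spray, so the new part of Theorem \ref{gluing} is its proof. Cancelling a denominator by making a perturbation divisible by it goes back to Gromov's localisation of sprays \cite{Gromov}; see also \cite[Lemma 6.4]{BaK}, \cite[Lemma 3.2]{B} and \cite{B2}. The view of retract rationality as a lifting property is due to Saltman \cite{Saltman}. We use ideal quotients as in Noether's proof that irreducible ideals are primary \cite[Lemma 7.12]{AM}. Cutting a homotopy into short pieces is standard in arguments with sprays \cite{Gromov,BoK}, and the damping at infinity in Lemma \ref{linear} is a variant of the one in \cite[Lemma 4.1]{B}.

\section{Preliminaries}
Besides the Weierstrass theorem and Hilbert's basis theorem, the proof of Theorem \ref{main} uses three standard facts. The last two are needed only in Observation \ref{converse}.
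\begin{enumerate}
    \item[(F1)] A continuous semialgebraic function on a closed semialgebraic subset of $\R^n$ is bounded by $c(1+\|x\|^2)^l$ for some $c$ and $l$ \cite[Proposition 2.6.2]{RAG}.
    \item[(F2)] An algebraic subset of $\R^m$ is a continuous retract of some Euclidean open neighbourhood \cite{DK}.
    \item[(F3)] An irreducible variety has a non-singular point, and every Euclidean neighbourhood of such a point is Zariski dense in the variety \cite[Sections 2.8 and 3.3]{RAG}.
\end{enumerate}

From now on $Y\subset\R^m$ is a variety and $\Delta:=\{(y,y):y\in Y\}\subset Y\times\R^m$.

\begin{defi}
A \emph{family of retractions} onto $Y$ is a regular mapping $\rho:\Omega\rightarrow Y$, defined on a Zariski open neighbourhood $\Omega$ of $\Delta$ in $Y\times\R^m$, such that
\begin{equation*}
    \rho(y,z)=z\quad\text{whenever }(y,z)\in\Omega\text{ and }z\in Y.
\end{equation*}
\end{defi}
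Thus $\rho(y,\cdot)$ retracts a neighbourhood of $y$ into $Y$. The corresponding spray in the sense of \cite{B} is $\sigma(y,v)=\rho(y,y+v)$, $\tau(y,z)=z-y$.

Theorem \ref{main} is part of the following statement:

\begin{thm}
For a variety $Y\subset\R^m$ these conditions are equivalent:
\begin{enumerate}
    \item $Y$ has the approximation property,
    \item $Y$ is uniformly retract rational,
    \item there is a family of retractions onto $Y$.
\end{enumerate}
\end{thm}
We show $(1)\Rightarrow(2)$ now, $(2)\Rightarrow(3)$ in Section \ref{sec:gluing} and $(3)\Rightarrow(1)$ in Section \ref{sec:C0}.

\begin{obs}\label{converse}
The approximation property implies uniform retract rationality.
\begin{proof}
Fix $a\in Y$ and a retraction $\pi:U\rightarrow Y$ as in (F2). Let $B$ be a closed ball whose interior contains $a$ and a non-singular point of each irreducible component $Y_j$ of $Y$. Put
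\begin{equation*}
    X:=Y\times\R^m,\quad Z:=Y\times Y,\quad C:=\{(y,w)\in X:y\in B,\ \|w-y\|\leq\varepsilon\},
\end{equation*}
with $\varepsilon>0$ so small that the compact set $C$ lies in $Y\times U$. The mapping $f(y,w):=\pi(w)$ equals $w$ on $Z\cap C$, and $\pi(y+t(w-y))$ is a homotopy from the first projection to $f$. Hence there is a regular mapping $P/Q:C\rightarrow Y$ with $P(y,z)=Q(y,z)z$ on $Z\cap C$. By (F3), $Z\cap C$ contains a set $N_j\times N_j$ with $N_j$ Zariski dense in $Y_j$, so this identity holds on every $Y_j\times Y_j$.

Remove from $\{w\in\R^m:Q(a,w)\neq0\}$ the components $Y_j$ which miss $a$. On the resulting Zariski open neighbourhood $W_0$ of $a$, the mapping $r(w):=P(a,w)/Q(a,w)$ is regular and fixes each point of $V:=W_0\cap Y$. It sends a ball around $a$ into $Y$, hence all of $W_0$. So $r$ retracts the Zariski open set $r^{-1}(V)\subset\R^m$ onto $V$.
\end{proof}
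\end{obs}

\begin{rem}
This adapts \cite[Observation 2.7]{B}, where $C$ is a small ball around $a$. That choice needs $C\cap Y$ to be Zariski dense in a Zariski neighbourhood of $a$ in $Y$, which can fail at a singular point such as the isolated point of the curve $y^2=x^2(x-1)$. Working along the diagonal avoids the issue.
\end{rem}

\section{Gluing local retractions}\label{sec:gluing}
We first clear the denominators in the definition (compare \cite[Lemma 2.1]{B}).

\begin{obs}\label{local}
Let $Y$ be uniformly retract rational. There are finitely many polynomials $q_j$ on $\R^m$ with no common zero in $Y$, and polynomial mappings $E_j:\R^m\rightarrow\R^m$ vanishing on $Y$, such that
\begin{equation*}
    w+\frac{E_j(w)}{q_j(w)}\in Y\quad\text{for all }w\in\R^m\text{ with }q_j(w)\neq0.
\end{equation*}
\begin{proof}
Take $V,W,i,r$ as in the definition. A fraction representing $i$ extends it to a regular mapping $U\rightarrow W$, where $U\subset\R^m$ is Zariski open and $U\cap Y=V$. Composing with $r$ we get a regular mapping $P/Q:U\rightarrow Y$ which is the identity on $V$. Let $H$ be a polynomial with zero set $\R^m\setminus U$, and put $q:=HQ$ and $E(w):=H(w)(P(w)-Q(w)w)$. Then $E$ vanishes on $Y$, the set $\{q\neq0\}$ equals $U$, and $w+E/q=P/Q$ on $U$. Finitely many of the sets $V$ cover $Y$.
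\end{proof}
\end{obs}

\begin{thm}\label{gluing}
If $Y$ is uniformly retract rational, then there is a family of retractions onto $Y$.
\begin{proof}
Let $\OO$ be the ring of germs along $\Delta$ of regular functions on Zariski neighbourhoods of $\Delta$ in $Y\times\R^m$. It is a localisation of the coordinate ring of $Y\times\R^m$, hence Noetherian. Let $\m$ and $J$ be the ideals of germs vanishing on $\Delta$ and on $Y\times Y$ respectively. Germs with no zero on $\Delta$, in particular the elements of $1+\m$, are units. Denote by $y,w\in\OO^m$ the two projections of $Y\times\R^m$. Congruences between vectors are meant coordinatewise; they are preserved by polynomial mappings.

Call an ideal $I\subset\OO$ \emph{good} if some germ $p\in\OO^m$ with values in $Y$ satisfies
\begin{equation*}
    p\equiv w\pmod I.
\end{equation*}
Every ideal containing $\m$ is good, as one can take $p=y$. The theorem asserts precisely that $J$ is good.

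Suppose it is not, and let $I\supset J$ be maximal among the ideals which are not good. Fix a pair $(q,E)=(q_j,E_j)$ from Observation \ref{local} and put $\theta:=q(w)$. The ascending chain of ideal quotients $(I:\theta^k)$ stabilises, so there is $k\geq1$ with
\begin{equation}\label{stable}
    (I:\theta^{k+1})=(I:\theta^k).
\end{equation}

\begin{claim*}
$\theta^{k+1}\m\subset I$.
\end{claim*}
Otherwise $I+\theta^{k+1}\m$ is good by maximality, so $w$ is congruent modulo this ideal to a germ $p$ with values in $Y$. Then $q(p)\in\theta(1+\m)+I$, and therefore $I+\theta^{k+1}\m=I+q(p)^{k+1}\m$. Splitting $w-p$ accordingly, we find $\xi\in\OO^m$ with
\begin{equation*}
    \xi\equiv w\pmod I,\qquad \xi\equiv p\pmod{q(p)^{k+1}\m}.
\end{equation*}
The second congruence gives $q(\xi)\in q(p)(1+\m)$, so $\xi\equiv p$ modulo $q(\xi)^{k+1}$. Since $E(p)=0$, we can write $E(\xi)=q(\xi)^{k+1}e$ with $e\in\OO^m$. Define
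\begin{equation*}
    p':=\xi+q(\xi)^ke.
\end{equation*}
This germ has values in $Y$: it equals $\xi+E(\xi)/q(\xi)$ at the points where $q(\xi)\neq0$, and $p'=\xi=p$ at the other points. Moreover, the coordinates of $E(w)$ lie in $J\subset I$, so
\begin{equation*}
    \theta^{k+1}e\equiv q(\xi)^{k+1}e=E(\xi)\equiv E(w)\equiv0\pmod I.
\end{equation*}
Now \eqref{stable} gives $q(\xi)^ke\equiv\theta^ke\equiv0$, whence $p'\equiv\xi\equiv w$ modulo $I$. As $I$ is not good, this contradiction proves the claim.

By the claim, for large $l$ the germ $\sum_jq_j(w)^{2l}$ multiplies $\m$ into $I$. This germ has no zero on $\Delta$, so it is a unit. Hence $\m\subset I$ and $I$ is good, contrary to its choice.
\end{proof}
\end{thm}

\section{$\CC^0$ approximation}\label{sec:C0}
Let $X\subset\R^n$, $Z$ and $C$ be as in Theorem \ref{main}. Write $A:=Z\cap C$ and $C_R:=\{x\in C:\|x\|\leq R\}$, and fix any $R>0$ with $A\subset C_R$. We begin with vector valued mappings.

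\begin{lem}\label{linear}
Let $\delta:C\rightarrow(0,\infty)$ be continuous and semialgebraic. Let $u:C\rightarrow\R^m$ be continuous, with $u\vert_A$ regular and $\|u\|<\delta$ on $C_R$. Then for every $\varepsilon>0$ there is a regular mapping $v:C\rightarrow\R^m$ such that
\begin{equation*}
    v=u\text{ on }A,\qquad\|v-u\|<\varepsilon\text{ on }C_R,\qquad\|v\|<\delta\text{ on }C.
\end{equation*}
\begin{proof}
The set $\{x\in C:\|u(x)\|\geq\delta(x)\}$ is closed in $\R^n$, so it misses $C_S$ for some $S>R$. Decrease $\varepsilon$ so that $\|u\|+\varepsilon<\delta$ on $C_S$. Let $\varphi\geq0$ be a polynomial with zero set $Z$.

\begin{step}\label{compact}
There is a regular $F:C\rightarrow\R^m$ with $F=u$ on $A$ and $\|F-u\|<\varepsilon$ on $C_S$.
\end{step}
Write $u\vert_A=P/Q$ with $Q$ nowhere zero on $A$. The Weierstrass theorem gives a polynomial mapping $T$ with $\|T-u\|<\varepsilon$ on $C_S$. For $N>0$ the mapping
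\begin{equation*}
    F:=\frac{QP+N\varphi T}{Q^2+N\varphi}
\end{equation*}
is regular on $C$ and equals $u$ on $A$. By the triangle inequality, $\|F-u\|<\varepsilon$ wherever
\begin{equation*}
    \bigl(\varepsilon Q^2-\|QP-Q^2u\|\bigr)+N\varphi\cdot\bigl(\varepsilon-\|T-u\|\bigr)>0.
\end{equation*}
The first summand is positive on $A$. The second is zero on $A$ and positive on $C_S\setminus A$. So this inequality defines open subsets of $C_S$ which increase with $N$ and cover $C_S$. By compactness one of them is all of $C_S$.

\begin{step}\label{damping}
Damping $F$ at infinity.
\end{step}
Choose $s$ with $R<s<S$, and for a large integer $M$ put
\begin{equation*}
    v(x):=\frac{F(x)}{1+\varphi(x)(\|x\|/s)^{2M}}.
\end{equation*}
This mapping is regular, equals $u$ on $A$, and tends to $F$ uniformly on $C_R$ as $M\rightarrow\infty$. On $C_S$ we have $\|v\|\leq\|F\|<\delta$. On the closed semialgebraic set $\{x\in C:\|x\|\geq S\}$, which misses $Z$, the function $\|F\|/(\varphi\delta)$ is continuous and semialgebraic. Since $S/s>1$, by (F1) it is smaller than $(\|x\|/s)^{2M}$ for all large $M$. Then $\|v\|<\delta$ on this set too.
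\end{proof}
\end{lem}

\begin{prop}\label{approx}
If there is a family of retractions $\rho:\Omega\rightarrow Y$, then $Y$ has the approximation property.
\begin{proof}
Let $f$ and $g$ be as in Theorem \ref{main}. As $R$ can be arbitrarily large, it is enough to approximate $f$ uniformly on $C_R$ by regular mappings $C\rightarrow Y$ equal to $f$ on $A$. For $y\in Y$ let $d(y)$ be the minimum of $1$ and the distance from $(y,y)$ to $(Y\times\R^m)\setminus\Omega$. The function $d$ is positive, Lipschitz and semialgebraic, and $(y,y+v)\in\Omega$ whenever $\|v\|<d(y)$.

\begin{claim*}
Let $h:C\rightarrow Y$ be regular and $e:C\rightarrow Y$ continuous, with $\|e-h\|<d\circ h$ on $C_R$. Then $e$ is a uniform limit on $C_R$ of regular mappings $C\rightarrow Y$. If $e\vert_A$ is regular, they can be chosen equal to $e$ on $A$.
\end{claim*}
The first assertion is the case $Z=\emptyset$ of the second. For the second, apply Lemma \ref{linear} to $u:=e-h$ and $\delta:=d\circ h$. Since $\|v\|<d\circ h$, the mapping
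\begin{equation*}
    \rho(h,h+v):C\rightarrow Y
\end{equation*}
is well defined and regular. On $C_R$ we have $\rho(h,h+u)=\rho(h,e)=e$. So $\rho(h,h+v)$ equals $e$ on $A$, and tends to $e$ uniformly on the compact set $C_R$ as $\varepsilon\rightarrow0$. This proves the claim.

A homotopy from $g$ to $f$ is uniformly continuous on $C_R\times[0,1]$, and $d$ is bounded away from zero on the image of this set. We can therefore pick stages $g=f_0,f_1,\dots,f_k=f$ of the homotopy, with $k\geq1$, such that
\begin{equation*}
    \|f_{j+1}-f_j\|<d\circ f_j\quad\text{on }C_R.
\end{equation*}
This inequality persists when $f_j$ is replaced by a mapping $h:C\rightarrow Y$ close enough to it on $C_R$. Hence, by the claim, if $f_j$ is a uniform limit on $C_R$ of regular mappings $C\rightarrow Y$, then so is $f_{j+1}$. The induction starts because $f_0$ is regular, and in the last step the claim also gives agreement with $f$ on $A$.
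\end{proof}
\end{prop}

The proof of Theorem \ref{main} is complete.

\section{$\CC^\infty$ approximation}
\begin{proof}[Proof of Theorem \ref{smooth}]
Fix a compact set $L\subset D$ and an integer $l$, and take $R$ with $A\cup L\subset C_R$. In the last step of the proof of Proposition \ref{approx} the mapping $u=f-h$ is smooth on $D$. Since $\rho$ is regular, it suffices to make $v$ also $\CC^l$-close to $u$ on $L$. The denominator in Step \ref{damping} of Lemma \ref{linear} tends to $1$ with all its derivatives on $\{\|x\|\leq R\}$. So we only need a mapping $F$ as in Step \ref{compact} which is moreover $\CC^l$-close to $u$ on $L$.

Let $p_1,\dots,p_r$ generate the ideal of $Z$, let $\varphi:=\sum p_i^2$, and let $G:C\rightarrow\R^m$ be a regular extension of $u\vert_A$, as provided by Step \ref{compact}. Take a smooth function $\chi$ on $X$, with compact support in $D$ and equal to $1$ near $L$. The mapping $\chi(u-G)$, extended by zero, is smooth on $X$ and vanishes on $Z$. As $X$ and $Z$ are non-singular, near each point of $Z$ some of the $p_i$ belong to a coordinate system on $X$ and cut out $Z$. Hadamard's lemma and a partition of unity then give $\chi(u-G)=\sum p_ia_i$ on $X$, with $a_i:\R^n\rightarrow\R^m$ smooth.

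The remainder $e:=(1-\chi)(u-G)$ vanishes on $A$, so on $C_S$ it is the uniform limit of $\sum p_i\cdot p_ie/(\varphi+\eta)$ as $\eta\rightarrow0^+$. The coefficients $p_ie/(\varphi+\eta)$ vanish near $L$, so on $C_S$ they can be approximated uniformly by smooth mappings $b_i:\R^n\rightarrow\R^m$ vanishing near $L$. We can thus arrange that $G+\sum p_i(a_i+b_i)$ differs from $u$ by less than $\varepsilon$ on $C_S$ and equals $u$ near $L$. To obtain $F$, replace each $a_i+b_i$ by a polynomial mapping which is $\CC^l$-close to it on $\{\|x\|\leq S\}$, using the Weierstrass theorem with derivatives.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M. F. Atiyah, I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.
\bibitem{B} J. Banecki, \emph{Relative Stone-Weierstrass theorem for mappings between varieties}, arXiv:2408.09233.
\bibitem{B2} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.
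\bibitem{B3} J. Banecki, \emph{Homotopy properties of regular mappings into real retract rational varieties}, arXiv:2505.11203.
\bibitem{BaK} J. Banecki, W. Kucharz, \emph{Approximation of maps between real algebraic varieties}; results numbered as they are quoted in \cite{B}.
\bibitem{BiK} M. Bilski, W. Kucharz, \emph{Approximation of maps from algebraic polyhedra to real algebraic varieties}, arXiv:2410.23457.
\bibitem{RAG} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Ergeb. Math. Grenzgeb. 36, Springer, 1998.
\bibitem{BoK} J. Bochnak, W. Kucharz, \emph{On approximation of maps into real algebraic homogeneous spaces}, arXiv:2011.06637.
\bibitem{DK} H. Delfs, M. Knebusch, \emph{Separation, retractions and homotopy extension in semialgebraic spaces}, Pacific J. Math. 114 (1984), 47--71.
\bibitem{Gromov} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.
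\bibitem{K} W. Kucharz, \emph{Spaces of maps between real algebraic varieties}, arXiv:2408.13757.
\bibitem{Saltman} D. J. Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. 47 (1984), 165--215.
\end{thebibliography}

\end{document}
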